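\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\Capa}{\operatorname{cap}}
\DeclareMathOperator{\osc}{osc}

\title[$\Gamma$-expansion through principal eigenvalues]{A short proof of the $\Gamma$-expansion of level-two large deviations for condensing zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a condensing zero-range process with $N$ particles and interaction parameter $\alpha>1$ on a fixed finite set, whose underlying random walk has a uniform invariant measure. For reversible walks, Choi (arXiv:2405.10631) proved that the level-two large deviation rate function has the full $\Gamma$-expansion
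\[
\mc I_N=\frac1{N^2}\,\mc K+\frac1{N^{1+\alpha}}\,\mc J ,
\]
where $\mc K$ is the rate function of an absorbed diffusion and $\mc J$ is that of the Markov chain followed by the condensate.

We give a short proof, which does not use reversibility. By Legendre duality it suffices to find the limits of principal eigenvalues. On the scale $N^2$ they converge because the absorbed diffusion is strong Feller, and $\mc K$ never has to be computed. On the scale $N^{1+\alpha}$ they are identified by testing the eigenvalue equation against an explicit function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A metastable system relaxes in stages. It is first drawn to one of several locally stable states, and only much later does it move between them. A standard example is the condensing zero-range process with $N$ particles on a fixed finite set. In a time of order $N^2$ the particles gather on one site, and their proportions follow a diffusion that is absorbed by the faces of a simplex \cite{BJL,BCL}. In a time of order $N^{1+\alpha}$ the site that holds them jumps as a Markov chain. The latter was proved in \cite{BL} for reversible dynamics, in \cite{L14} for totally asymmetric dynamics, and in \cite{Seo} in general.

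Both kinds of behavior can be read off from the level-two large deviation rate function. Di Ges\`u and Mariani \cite{DGM} expanded this functional, in the sense of $\Gamma$-convergence, for overdamped Langevin dynamics. Expansions followed for finite-state chains \cite{BGL,L23}, for random walks in a potential field \cite{LMiS}, and for further classes of diffusions \cite{LLM,LMa,KS}. Choi \cite{Choi} obtained the expansion for reversible zero-range processes. We prove Choi's theorem by a shorter argument and remove the reversibility assumption. We first recall the notions involved.

\subsection*{Level-two large deviation}

Let $X$ be a compact metric space, possibly finite, and let $\ms P(X)$ be the set of probability measures on $X$ with the weak topology. Let $(P_t)$ be a Feller semigroup on $C(X)$ with generator $\ms A$. Its level-two rate function is
\begin{equation}\label{rate}
I(\mu)=\sup_{u>0}\int_X-\frac{\ms Au}{u}\,d\mu ,\qquad \mu\in\ms P(X),
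\end{equation}
where $u$ ranges over the strictly positive functions in the domain of $\ms A$. It is nonnegative, convex and lower semicontinuous. Its zeros are the invariant measures. Indeed, if $I(\mu)=0$, then $u=1+\epsilon v$ with $\epsilon\to0^\pm$ gives $\int\ms Av\,d\mu=0$ for all $v$ in the domain. Conversely, if $\mu$ is invariant, differentiate Jensen's inequality $\int\log P_tu\,d\mu\ge\int\log u\,d\mu$ at $t=0$.

For a functional $U$ on $\ms P(X)$ and $V\in C(X)$, put $U^*(V)=\sup_\mu\{\int V d\mu-U(\mu)\}$. The Donsker--Varadhan formula \cite{DV}, which requires no irreducibility, states that
\begin{equation}\label{DV}
I^*(V)=\lim_{t\to\infty}\frac1t\log\big\|e^{t(\ms A+V)}\big\| .
\end{equation}
We call this number the principal eigenvalue of $\ms A+V$. For an irreducible chain on a finite set it is the Perron--Frobenius eigenvalue, the only eigenvalue with a nonnegative eigenvector.

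\subsection*{Metastability and $\Gamma$-expansions}

Functionals $U_N:\ms P(X)\to[0,\infty]$ \emph{$\Gamma$-converge} to $U$ if, for each $\mu$, every sequence $\mu_N\to\mu$ satisfies $\liminf U_N(\mu_N)\ge U(\mu)$ and some sequence $\mu_N\to\mu$ satisfies $U_N(\mu_N)\to U(\mu)$. A sequence of the second kind is a \emph{recovery sequence}. We write $\theta_N\prec\theta'_N$ when $\theta_N/\theta'_N\to0$.

\begin{definition}\label{def:exp}
Given scales $1\prec\theta^{(1)}_N\prec\dots\prec\theta^{(q)}_N$, we say that $\ms I_N=\sum_{p=1}^q\ms I^{(p)}/\theta_N^{(p)}$ is a \emph{full $\Gamma$-expansion} if:
\begin{itemize}
\item[(a)] $\theta_N\ms I_N$ $\Gamma$-converges to $0$ whenever $\theta_N\prec\theta_N^{(1)}$;
\item[(b)] $\theta_N^{(p)}\ms I_N$ $\Gamma$-converges to $\ms I^{(p)}$ for each $p$;
\item[(c)] the zero sets of $0,\ms I^{(1)},\dots,\ms I^{(q)}$ decrease strictly, and the last one is a single point;
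\item[(d)] for $1\le p<q$, $\ms I^{(p+1)}$ is finite exactly on the zero set of $\ms I^{(p)}$.
\end{itemize}
\end{definition}

\subsection*{Principal eigenvalues}

The proof in \cite{Choi} treats the two inequalities of $\Gamma$-convergence separately. On the scale $N^2$ it computes $\mc K$ as a sum of Dirichlet forms, through a self-adjoint $L^2$ theory on each face of the simplex, and then constructs recovery sequences. On the scale $N^{1+\alpha}$ it uses the resolvent approach of \cite{RES}, the capacity estimates of \cite{Seo}, tilted chains and hitting time estimates. Kim and Seo \cite{KS} have extended the resolvent argument to hierarchies with reducible limiting chains.

We work with the transforms \eqref{DV} instead, so that each $\Gamma$-limit becomes the limit of a sequence of numbers. On the scale $N^2$ we prove a general statement: convergence in law to a strong Feller diffusion on a compact space forces the principal eigenvalues to converge, even when the limit is reducible. On the scale $N^{1+\alpha}$ we pass to the limit in the eigenvalue equation, using a Poincar\'e inequality and a test function given in closed form.

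The only result on zero-range processes that we import is the construction of the absorbed diffusion and the convergence to it, stated in Theorem \ref{thm:BJL}. It is needed to define $\mc K$, and it is also an input of \cite{Choi}. We use no result of \cite{Choi}, \cite{RES} or \cite{Seo}.

Several ideas come from earlier work. The link between variational convergence and Legendre transforms is classical \cite{Att}. So is the combination of the strong Feller property with the Krein--Rutman theorem; see \cite{FRS}. The profile $\int_0^t s^\alpha(1-s)^\alpha ds$, coupled with equilibrium potentials of the underlying walk, is due to Beltr\'an and Landim \cite{BL}. Adjoint potentials and flows along the edges of the simplex appear in \cite{L14,Seo}. Testing a Poisson or resolvent equation against an approximate equilibrium potential is the method of \cite{OR,LMS}; see also \cite{KL}. Poincar\'e inequalities in the wells were used in \cite{AGL,LMS}. To our knowledge, the new points are Theorem \ref{thm:general}, Proposition \ref{prop:SF}, the formula \eqref{H}, and the non-reversible case of Theorem \ref{thm:diff}.

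Section \ref{sec:results} states the results for zero-range processes. Sections \ref{sec:general} and \ref{sec:generalproof} contain the general theory. Sections \ref{sec:meta}, \ref{sec:SF} and \ref{sec:other} treat the scale $N^{1+\alpha}$, the scale $N^2$ and the remaining scales.

\section{Main Results for Zero-Range Processes}\label{sec:results}

\subsection{Condensing zero-range process}

Let $S$ be a set with $\kappa$ elements, $2\le\kappa<\infty$. Let $r(x,y)$ be the jump rates of an irreducible Markov chain on $S$, with $r(x,x)=0$ and generator $\mc L_S$. As in \cite{Choi}, we assume that the uniform measure is invariant:
\begin{equation}\label{unif}
\sum_{y}r(x,y)=\sum_y r(y,x),\qquad x\in S.
\end{equation}
We do not assume that $r$ is symmetric. For $h,f\in\bb R^S$ put $\mc E(h,f)=-\sum_xh(x)\mc L_Sf(x)$. By \eqref{unif}, this form is unchanged when a constant is added to either argument, and $\mc E(f,f)=\frac12\sum_{x,y}r(x,y)(f(y)-f(x))^2$. With $\osc f=\max f-\min f$, irreducibility gives
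\begin{equation}\label{sector}
\mc E(f,f)\ge c\,(\osc f)^2,\qquad |\mc E(h,f)|\le C\,|h|\osc f .
\end{equation}
Here and below, $c$ and $C$ are positive constants that do not depend on $N$.

Fix $\alpha>1$ and let $\bb N=\{0,1,\dots\}$. Set $a(n)=\max(n,1)^\alpha$, $g(0)=0$ and $g(n)=a(n)/a(n-1)$ for $n\ge1$. For $w\in\bb N^B$ with $B\subset S$, write $|w|=\sum_zw_z$ and $a(w)=\prod_za(w_z)$. Let $(e_x)$ be the canonical basis of $\bb R^S$. The zero-range process on $\mc H_N=\{\eta\in\bb N^S:|\eta|=N\}$ has generator
\[
\ms L_NF(\eta)=\sum_{x,y}g(\eta_x)\,r(x,y)\,[F(\eta-e_x+e_y)-F(\eta)] .
\]

Let $\Xi=\{\xi\in[0,1]^S:\sum_x\xi_x=1\}$. The map $\eta\mapsto\eta/N$ identifies $\mc H_N$ with a subset $\Xi_N$ of $\Xi$. Let $\mc I_N$ be the rate function \eqref{rate} of $\ms L_N$ on $\ms P(\Xi_N)$, extended by $+\infty$ to the rest of $\ms P(\Xi)$. We also identify $x\in S$ with the vertex $e_x$, so that $\ms P(S)\subset\ms P(\Xi)$. The uniform measure on the vertices is denoted by $\pi$.

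\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence on the metastable time scale}

For $x\ne y$, let $u_{xy}\in\bb R^S$ equal $1$ at $x$, vanish at $y$, and satisfy $\mc L_Su_{xy}=0$ elsewhere. The capacity $\Capa(x,y)=\kappa^{-1}\mc E(u_{xy},u_{xy})$ is positive and symmetric. Define
\[
\Gamma(\alpha)=\sum_{n\ge0}\frac1{a(n)},\qquad I_\alpha=\int_0^1s^\alpha(1-s)^\alpha ds,
\]
\[
\bb Lf(x)=\frac{\kappa}{\Gamma(\alpha)I_\alpha}\sum_{y\ne x}\Capa(x,y)\,[f(y)-f(x)] .
\]
(This is the constant $\Gamma(\alpha)$ of \cite[Section 2.2]{Choi}. The exponent $\alpha+1$ in \cite[Definition 2.4]{Choi} is a misprint for $\alpha$.) Let $\mc J$ be the rate function of $\bb L$ on $\ms P(S)$, extended by $+\infty$ to the rest of $\ms P(\Xi)$.

\begin{theorem}\label{thm:meta}
The functionals $N^{1+\alpha}\mc I_N$ $\Gamma$-converge to $\mc J$.
\end{theorem}

\subsection{Limiting diffusion and the diffusive time scale}

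For $F\in C^2(\Xi)$, let
\begin{equation}\label{diffgen}
\mf LF(\xi)=\alpha\sum_{x:\,\xi_x>0}\frac1{\xi_x}\sum_yr(x,y)(\partial_y-\partial_x)F(\xi)+\frac12\sum_{x,y}r(x,y)(\partial_y-\partial_x)^2F(\xi).
\end{equation}
The test functions of the $\mf L$-martingale problem are those $F$ for which each term of the first sum over $x$, set to $0$ where $\xi_x=0$, is continuous on $\Xi$. They include every $C^2$ function that is constant near the boundary.

For $\varnothing\ne A\subset S$, let $\Xi_A$ be the face on which the coordinates outside $A$ vanish. Let $\mathring\Xi_A$ be the part of it on which the coordinates in $A$ are positive, and let $\partial\Xi_A=\Xi_A\setminus\mathring\Xi_A$. For $|A|\ge2$, let $r^A$ be the rates of the trace of the underlying chain on $A$. They are irreducible and satisfy \eqref{unif} on $A$. Define $\mf L^A$ and its martingale problem on $\Xi_A$ by replacing $(S,r)$ with $(A,r^A)$.

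The following is \cite[Theorems 2.2, 2.3, 2.6, Proposition 2.4 and Section 7]{BJL}. One step of the original proof is corrected in \cite{BCL}. Neither paper assumes reversibility.

\begin{theorem}[\cite{BJL,BCL}]\label{thm:BJL}
For each $\xi\in\Xi$, the $\mf L$-martingale problem started at $\xi$ has a unique solution $\bb P_\xi$ on $C(\bb R_+,\Xi)$. Moreover:
\begin{enumerate}
\item The family $(\bb P_\xi)$ is strong Markov, and $\xi\mapsto\bb P_\xi$ is weakly continuous.
\item A coordinate that reaches $0$ stays there. If $\xi\in\mathring\Xi_A$ and $|A|\ge2$, then $\bb P_\xi$ solves the $\mf L^A$-martingale problem.
\item If $\xi^N\in\Xi_N$ converges to $\xi$, the law of the chain with generator $N^2\ms L_N$ started at $\xi^N$ converges to $\bb P_\xi$ in the Skorokhod topology.
\end{enumerate}
\end{theorem}

Write $(\xi(t))$ for the coordinate process and $P_tf(\xi)=\bb E_\xi[f(\xi(t))]$. By (1), $P_tf(\xi)$ is jointly continuous in $(t,\xi)$ for $f\in C(\Xi)$. Since $\Xi$ is compact, $(P_t)$ is a Feller semigroup. Let $\mc K$ be its rate function \eqref{rate}.

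\begin{theorem}\label{thm:diff}
The functionals $N^2\mc I_N$ $\Gamma$-converge to $\mc K$.
\end{theorem}

\subsection{Other time scales}

For $M\subset\ms P(\Xi)$, let $\chi_M$ equal $0$ on $M$ and $+\infty$ elsewhere.

\begin{proposition}\label{prop:other}
Let $(\theta_N)$ be a positive sequence. The $\Gamma$-limit of $\theta_N\mc I_N$ is
\begin{enumerate}
\item $0$, if $\theta_N\prec N^2$;
\item $\chi_{\ms P(S)}$, if $N^2\prec\theta_N\prec N^{1+\alpha}$;
\item $\chi_{\{\pi\}}$, if $N^{1+\alpha}\prec\theta_N$.
\end{enumerate}
\end{proposition}

These statements combine into the main theorem, which for symmetric $r$ is \cite[Theorem 2.12]{Choi}.

\begin{theorem}\label{thm:main}
Assume \eqref{unif} and $\alpha>1$. Then $\mc I_N$ has the full $\Gamma$-expansion
\[
\mc I_N=\frac1{N^2}\,\mc K+\frac1{N^{1+\alpha}}\,\mc J .
\]
\end{theorem}

\begin{remark}
Definition 1.1 of \cite{Choi} lists the $\Gamma$-limit of $\mc I_N$ itself, here $0$, as a term of order zero. Its condition \textup{(d)}, read literally for that term, would require $\mc K$ to be finite everywhere. This is false: for $\xi\in\mathring\Xi_S$, test functions with a sharp maximum at $\xi$ give $\mc K(\delta_\xi)=\infty$. We have therefore phrased Definition \ref{def:exp} as in \cite{KS}. All the $\Gamma$-limits asserted in \cite[Section 2]{Choi} are proved here. The formula for $\mc K$ in terms of Dirichlet forms, an intermediate step in \cite{Choi}, is neither used nor reproved.
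\end{remark}

\section{Main Results for \texorpdfstring{$\Gamma$}{Gamma}-Convergence of Level-Two Large Deviations}\label{sec:general}

\subsection{Settings}

Let $X$ be a compact metric space, and let $\ms A_N$ generate an irreducible chain on a finite set $X_N\subset X$. Let $\ms I_N$ be its rate function, extended by $+\infty$ to the rest of $\ms P(X)$. For $V\in C(X)$, let $\Lambda_N(V)$ be the principal eigenvalue of $\ms A_N+V$. By \eqref{DV}, $\Lambda_N(V)=\ms I_N^*(V)$, and so $\min V\le\Lambda_N(V)\le\max V$.

Pairing with the positive left eigenvector gives the usual lower bounds. If $u\ge0$ is not identically zero on $X_N$, then
\begin{equation}\label{CW}
(\ms A_N+V)u\ge\lambda u\quad\text{or}\quad e^{\ms A_N+V}u\ge e^\lambda u\qquad\Longrightarrow\qquad\Lambda_N(V)\ge\lambda .
\end{equation}

\subsection{Reduction to principal eigenvalues}

\begin{lemma}\label{lem:dual}
Let $U:\ms P(X)\to[0,\infty]$ be convex and lower semicontinuous. If $\Lambda_N(V)\to U^*(V)$ for every $V\in C(X)$, then $\ms I_N$ $\Gamma$-converges to $U$.
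\end{lemma}

\begin{proof}
On a separable metric space, every sequence of functionals has a $\Gamma$-convergent subsequence, and a sequence $\Gamma$-converges if all these subsequential limits coincide \cite[Chapter 8]{DM}. Let $\tilde U$ be such a limit. Like every $\Gamma$-limit, it is lower semicontinuous. It is convex, as one sees by taking convex combinations of recovery sequences.

Since $\ms P(X)$ is compact, the minima of $\ms I_N(\mu)-\int Vd\mu$ converge along the subsequence to the minimum of $\tilde U(\mu)-\int Vd\mu$. Hence $\tilde U^*=U^*$, and the Fenchel--Moreau theorem gives $\tilde U=U$.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence at a diffusive time scale}

Let $(\bb P_\xi)_{\xi\in X}$ be a Feller process on $X$ with continuous paths, semigroup $(P_t)$, generator $\ms A$ and rate function $\ms K$.
\smallskip

\noindent\textbf{Condition (D0).} Each $\xi\in X$ is the limit of some sequence $\xi^N\in X_N$. For every such sequence, the law of the chain generated by $\ms A_N$ and started at $\xi^N$ converges to $\bb P_\xi$ in the Skorokhod topology.
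\smallskip

\noindent\textbf{Condition (SF).} The process is strong Feller: $P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.

\begin{theorem}\label{thm:general}
Under conditions \textbf{\textup{(D0)}} and \textbf{\textup{(SF)}}, $\ms I_N$ $\Gamma$-converges to $\ms K$.
\end{theorem}

The limit may be reducible and non-reversible, and no invariant measure enters the conditions.

\section{Proof of Theorem \ref{thm:general}}\label{sec:generalproof}

Fix $V\in C(X)$ and put $\Lambda=\ms K^*(V)$. By Lemma \ref{lem:dual}, we must show that $\Lambda_N(V)\to\Lambda$. Let $T_t^N=e^{t(\ms A_N+V)}$, and let
\[
T_tf(\xi)=\bb E_\xi\Big[e^{\int_0^tV(\xi(s))ds}f(\xi(t))\Big]
\]
be the Feynman--Kac semigroup, which is generated by $\ms A+V$. For $f\in C(X)$, the functional inside the expectation is bounded and is Skorokhod continuous at continuous paths. Therefore \textbf{(D0)} gives $T_t^Nf(\xi^N)\to T_tf(\xi)$ whenever $\xi^N\to\xi$. Since $X$ is compact and $T_tf$ is continuous,
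\begin{equation}\label{unifconv}
\lim_{N\to\infty}\max_{X_N}|T^N_tf-T_tf|=0 .
\end{equation}

\subsection{Upper bound}

We have $e^{t\Lambda_N(V)}\le\max T_t^N1$. Thus \eqref{unifconv} gives $\limsup_N\Lambda_N(V)\le t^{-1}\log\|T_t\|$ for every $t>0$. Letting $t\to\infty$ and using \eqref{DV}, we get $\limsup_N\Lambda_N(V)\le\Lambda$.

\subsection{Lower bound}

\begin{lemma}\label{lem:KR}
For $t>0$, $T_t$ maps bounded Borel functions to continuous functions. There is a nonzero $\varphi\in C(X)$ with $\varphi\ge0$ and $T_1\varphi=e^\Lambda\varphi$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the supremum norm. For $0<s<t$, the Markov property gives
\[
\|T_tf-P_sT_{t-s}f\|\le(e^{s\|V\|}-1)\,e^{t\|V\|}\|f\| .
\]
By \textbf{(SF)}, $T_tf$ is then a uniform limit of continuous functions.

A product of two strong Feller kernels is compact on $C(X)$ \cite[Chapter 1, \S5]{Rev}. We recall the proof for $T_1=Q^2$, where $Q=T_{1/2}$. Let $(z_k)$ be dense in $X$, and let $\nu=\sum_k2^{-k}Q(z_k,\cdot)$. If $\nu(E)=0$, the continuous function $Q1_E$ vanishes on a dense set. Hence $Q(\xi,\cdot)\ll\nu$ for every $\xi$. A bounded sequence in $C(X)$ has a subsequence $f_n$ that converges weak-$*$ in $L^\infty(\nu)$ to a bounded Borel function $f$, and then $Qf_n\to Qf$ pointwise. So $d_n=\sup_{k\ge n}|Qf_k-Qf|$ decreases to $0$. By Dini's theorem $Qd_n\to0$ uniformly, and therefore $Q^2f_n\to Q^2f$ uniformly.

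The Krein--Rutman theorem \cite[Theorem 19.2]{Dei} says that a compact positive operator on $C(X)$ with positive spectral radius has a nonnegative eigenfunction for that radius. By \eqref{DV}, the spectral radius of $T_1$ is $e^\Lambda$.
\end{proof}

The function $\varphi$ may have zeros, so the error in \eqref{unifconv} need not be small compared with $\varphi$. We deal with this by truncating $\varphi$.

Let $\psi=T_11_{\{\varphi>0\}}$, which is continuous by the lemma. If $\varphi(\xi)=0$, then $T_1\varphi(\xi)=0$, and so $\psi(\xi)=0$. For each $\delta>0$, the function $\varphi$ thus has a positive lower bound on the compact set $\{\psi\ge\delta\}$. It follows that $\psi\le\delta+C_\delta\varphi$ on $X$ for some constant $C_\delta$.

Fix $\lambda<\Lambda$. Choose $\delta>0$, and then $\epsilon\in(0,\max\varphi)$, so that $e^\Lambda-\delta-\epsilon C_\delta\ge e^\lambda$. Put $u=(\varphi-\epsilon)^+$, and note that $u\ge\varphi-\epsilon1_{\{\varphi>0\}}$. On the set $\{u>0\}=\{\varphi>\epsilon\}$,
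\[
T_1u\ \ge\ e^\Lambda\varphi-\epsilon\psi\ \ge\ (e^\Lambda-\delta-\epsilon C_\delta)\varphi\ \ge\ e^\lambda u+e^\lambda\epsilon .
\]
By \eqref{unifconv}, for large $N$ we have $T_1^Nu\ge e^\lambda u$ on $X_N\cap\{u>0\}$. Where $u=0$ this inequality is trivial. For large $N$ the set $X_N$ meets the nonempty open set $\{u>0\}$, so \eqref{CW} gives $\Lambda_N(V)\ge\lambda$. Hence $\liminf_N\Lambda_N(V)\ge\Lambda$, and the theorem is proved.\qed

\section{Proof of Theorem \ref{thm:meta}}\label{sec:meta}

Let $m_N(\eta)=N^\alpha/a(\eta)$. Denote the inner product and norm of $L^2(\mc H_N,m_N)$ by $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$, and put $D_N(F)=\langle F,-\ms L_NF\rangle_N$. For a function $G$ on $\Xi$, write $G^N(\eta)=G(\eta/N)$.

For $F:\mc H_N\to\bb R$ and $\zeta\in\mc H_{N-1}$, define $F_\zeta\in\bb R^S$ by $F_\zeta(z)=F(\zeta+e_z)$. Since $g(\eta_x)/a(\eta)=1/a(\eta-e_x)$ when $\eta_x\ge1$, the substitution $\zeta=\eta-e_x$ gives
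\begin{equation}\label{form}
\langle G,-\ms L_NF\rangle_N=N^\alpha\sum_{\zeta\in\mc H_{N-1}}\frac{\mc E(G_\zeta,F_\zeta)}{a(\zeta)} .
\end{equation}
Taking $G=1$ shows that $m_N$ is invariant. Taking $G=F$ and using \eqref{sector},
\begin{equation}\label{oscbound}
N^\alpha\sum_\zeta\frac{(\osc F_\zeta)^2}{a(\zeta)}\le C\,D_N(F).
\end{equation}

\subsection{A Poincar\'e inequality}

Fix an order on $S$. Let $W_N^x$ be the set of $\eta\in\mc H_N$ whose first maximal coordinate is $x$. Parametrize $W_N^x$ by $w=(\eta_y)_{y\ne x}$. On this set $m_N(\eta)\le\kappa^\alpha/a(w)$. Each fixed $w$ occurs for large $N$, and its weight tends to $1/a(w)$. By dominated convergence,
\begin{equation}\label{conc}
\lim_{N\to\infty}\sum_{\eta\in W_N^x}m_N(\eta)\,G^N(\eta)=\Gamma(\alpha)^{\kappa-1}G(e_x),\qquad G\in C(\Xi).
\end{equation}

\begin{lemma}\label{lem:poincare}
For $F:\mc H_N\to\bb R$, let $\bar F$ be the function equal to $F(Ne_x)$ on $W_N^x$ for each $x$. Then $\|F-\bar F\|_N^2\le CN^2D_N(F)$.
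\end{lemma}

\begin{proof}
Fix $x$ and number the other sites $1,\dots,\kappa-1$. Regard $F$ as a function of $w=(\eta_1,\dots,\eta_{\kappa-1})$, $|w|\le N$. For $|w|<N$, let $\zeta\in\mc H_{N-1}$ agree with $w$ off $x$. Then $F(w+e_j)-F(w)=F_\zeta(j)-F_\zeta(x)$ and $N^\alpha/a(\zeta)\ge1/a(w)$. So \eqref{oscbound} gives, for each $j$,
\begin{equation}\label{grad}
\sum_{|w|<N}\frac{[F(w+e_j)-F(w)]^2}{a(w)}\le C\,D_N(F).
\end{equation}

We now empty the sites one at a time. Let $w^j=(0,\dots,0,w_{j+1},\dots,w_{\kappa-1})$, so that $w^0=w$ and $w^{\kappa-1}=0$. By the Cauchy--Schwarz inequality and $\sum_{i<k}a(i)\le k\,a(k)$,
\[
\frac{[F(w^{j-1})-F(w^j)]^2}{a(w)}\le\frac{w_j}{a(w_1)\cdots a(w_{j-1})}\sum_{i<w_j}\frac{[F(w^j+(i+1)e_j)-F(w^j+ie_j)]^2}{a(w^j+ie_j)} .
\]
Sum this over $|w|\le N$. The variables $w_1,\dots,w_{j-1}$ contribute at most $\Gamma(\alpha)^{j-1}$, and $w_j$ contributes at most $N^2$. The remaining sum, over $i$ and $w^j$, is part of \eqref{grad}. Adding over $j$, we get
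\[
\sum_{|w|\le N}\frac{[F(w)-F(0)]^2}{a(w)}\le CN^2D_N(F).
\]
Since $m_N\le\kappa^\alpha/a(w)$ on $W_N^x$, the lemma follows.
\end{proof}

\subsection{The test function}

Fix $h\in\bb R^S$. For a pair $\{x,y\}$ of distinct sites, let $h_{xy}\in\bb R^S$ agree with $h$ at $x$ and $y$, and be harmonic elsewhere for the adjoint chain, whose rates are $r^*(z,z')=r(z',z)$. Then
\begin{equation}\label{capid}
\mc E(h_{xy},f)=\kappa\Capa(x,y)\,[h(x)-h(y)]\,[f(x)-f(y)],\qquad f\in\bb R^S.
\end{equation}
Indeed, $\mc E(h_{xy},f)$ depends on $f$ only through $f(x)$ and $f(y)$, so we may replace $f$ by $f(y)+[f(x)-f(y)]u_{xy}$. In turn, $\mc E(\cdot,u_{xy})$ depends only on the values of its argument at $x$ and $y$, so we may replace $h_{xy}$ by $h(y)+[h(x)-h(y)]u_{xy}$.

On the solid simplex $\{\xi\ge0:\sum_z\xi_z\le1\}$, define the $C^1$ function
\begin{equation}\label{H}
H(\xi)=\sum_xh(x)\int_0^{\xi_x}s^\alpha(1-s)^\alpha ds+\sum_{\{x,y\}}\ \sum_{z\ne x,y}h_{xy}(z)\,\xi_x^\alpha\,\xi_y^\alpha\,\xi_z .
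\end{equation}
It satisfies $H(e_x)=I_\alpha h(x)$, and
\begin{align}
\nabla H(\xi)&=\xi_x^\alpha\xi_y^\alpha\,h_{xy}&&\text{if }\xi_x+\xi_y=1,\label{Hedge}\\
|\nabla H(\xi)|&\le C(1-\xi_x)^\alpha&&\text{for all }\xi\text{ and all }x.\label{Hbound}
\end{align}
In \eqref{Hedge}, the components $x$ and $y$ come from the first sum in \eqref{H}. Since $\alpha>1$, the only monomials with nonzero gradient on that edge are the $\xi_x^\alpha\xi_y^\alpha\xi_z$, and they supply the other components. For \eqref{Hbound}, note that every coordinate other than $\xi_x$ is at most $1-\xi_x$, and that each monomial has total degree at least $\alpha+1$ in those coordinates.

For $x\ne y$ and $F:\mc H_N\to\bb R$, put
\[
M_N^{x,y}F=\sum_{w\in\bb N^{S\setminus\{x,y\}},\ |w|<N}\frac{F(w+(N-|w|)e_x)}{a(w)} .
\]
When $\kappa=2$ this sum has the single term $F(Ne_x)$.

\begin{lemma}\label{lem:test}
There is a sequence $\epsilon_N\to0$ such that, for every $F:\mc H_N\to\bb R$,
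\begin{multline*}
\Big|N^{1+\alpha}\langle H^N,-\ms L_NF\rangle_N-\kappa\sum_{\{x,y\}}\Capa(x,y)\,[h(x)-h(y)]\,[M_N^{x,y}F-M_N^{y,x}F]\Big|\\
\le\epsilon_N\big(N^{1+\alpha}D_N(F)\big)^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
For $\zeta\in\mc H_{N-1}$, define $R_\zeta\in\bb R^S$ by
\[
N\big[H\big(\tfrac{\zeta+e_z}N\big)-H\big(\tfrac\zeta N\big)\big]=N^{-2\alpha}\sum_{\{x,y\}}a(\zeta_x)a(\zeta_y)\,h_{xy}(z)+R_\zeta(z).
\]
By the mean value theorem, the left side equals $\partial_zH((\zeta+se_z)/N)$ for some $s\in[0,1]$. Since $\mc E$ ignores constants, \eqref{form} becomes
\begin{equation}\label{split}
N^{1+\alpha}\langle H^N,-\ms L_NF\rangle_N=\sum_{\{x,y\}}\sum_\zeta\frac{a(\zeta_x)a(\zeta_y)}{a(\zeta)}\,\mc E(h_{xy},F_\zeta)+N^{2\alpha}\sum_\zeta\frac{\mc E(R_\zeta,F_\zeta)}{a(\zeta)} .
\end{equation}

Let $\ell_N^{xy}(w)$ be the line of those $\zeta\in\mc H_{N-1}$ that agree with $w$ off $\{x,y\}$. It has at most $N$ points, and on it $a(\zeta)=a(\zeta_x)a(\zeta_y)a(w)$. Along each line, $\sum_\zeta[F(\zeta+e_x)-F(\zeta+e_y)]$ telescopes to
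\[
F(w+(N-|w|)e_x)-F(w+(N-|w|)e_y).
\]
By \eqref{capid}, the first term on the right of \eqref{split} is therefore exactly the sum in the statement.

By \eqref{sector}, \eqref{oscbound} and the Cauchy--Schwarz inequality, the second term is at most $C(\delta_NN^{1+\alpha}D_N(F))^{1/2}$ in absolute value, where
\[
\delta_N=N^{2\alpha-1}\sum_\zeta\frac{|R_\zeta|^2}{a(\zeta)} .
\]
It remains to show that $\delta_N\to0$. Let $\zeta_x\ge\zeta_y$ be the two largest coordinates of $\zeta$. Then $\zeta_x\ge(N-1)/\kappa$ and $N-\zeta_x\le\kappa\max(\zeta_y,1)$. So \eqref{Hbound} gives
\[
|R_\zeta|\le CN^{-2\alpha}a(\zeta_x)a(\zeta_y)\le C .
\]
Applying the first of these bounds to one factor of $|R_\zeta|^2$, we obtain
\[
\delta_N\le C\sum_{\{x,y\}}\sum_w\frac1{a(w)}\max_{\zeta\in\ell_N^{xy}(w)}|R_\zeta| ,
\]
where the maximum over an empty line is $0$. For fixed $x,y,w$, the points $\zeta/N$ with $\zeta\in\ell_N^{xy}(w)$ lie within $O(1/N)$ of the edge $\{\xi_x+\xi_y=1\}$. By \eqref{Hedge} and the uniform continuity of $\nabla H$ and of $t\mapsto t^\alpha$, the maximum tends to $0$. Since $\sum_w1/a(w)<\infty$, dominated convergence gives $\delta_N\to0$.
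\end{proof}

\subsection{Convergence of the principal eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Fix $V\in C(\Xi)$. Let $\Lambda_N$ be the principal eigenvalue of $N^{1+\alpha}\ms L_N+V^N$, and let $F_N>0$ be its eigenfunction with $\|F_N\|_N=1$. Then, for every $G:\mc H_N\to\bb R$,
\begin{equation}\label{weak}
N^{1+\alpha}\langle G,-\ms L_NF_N\rangle_N=\langle G,(V^N-\Lambda_N)F_N\rangle_N .
\end{equation}
Taking $G=F_N$ gives $N^{1+\alpha}D_N(F_N)\le2\|V\|$. By Lemma \ref{lem:poincare},
\begin{equation}\label{flat}
\|F_N-\bar F_N\|_N^2\le CN^{1-\alpha}\longrightarrow0 .
\end{equation}

Since $m_N(Ne_x)=1$, we have $F_N(Ne_x)\le1$. Every subsequence thus has a further subsequence along which $\Lambda_N\to\Lambda$ and $F_N(Ne_x)\to f(x)\ge0$ for all $x$. We work along such a subsequence. By \eqref{conc} and \eqref{flat}, $\Gamma(\alpha)^{\kappa-1}\sum_xf(x)^2=1$, so $f\ne0$.

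Take $G=H^N$ in \eqref{weak}. By \eqref{conc} and \eqref{flat}, the right side converges to
\[
\Gamma(\alpha)^{\kappa-1}I_\alpha\sum_xh(x)\,[V(e_x)-\Lambda]\,f(x).
\]
For the left side, note that $1/a(w)\le m_N(w+(N-|w|)e_x)$. By the Cauchy--Schwarz inequality, $|M_N^{x,y}(F_N-\bar F_N)|\le C\|F_N-\bar F_N\|_N\to0$. By dominated convergence, $M_N^{x,y}\bar F_N\to\Gamma(\alpha)^{\kappa-2}f(x)$. Lemma \ref{lem:test} now shows that the left side converges to
\[
\kappa\,\Gamma(\alpha)^{\kappa-2}\sum_{\{x,y\}}\Capa(x,y)[h(x)-h(y)][f(x)-f(y)]=-\Gamma(\alpha)^{\kappa-1}I_\alpha\sum_xh(x)\,\bb Lf(x).
\]

Since $h$ is arbitrary, $(\bb L+V)f=\Lambda f$ on $S$. The generator $\bb L$ is irreducible and $f$ is nonnegative and nonzero, so $\Lambda$ is the principal eigenvalue of $\bb L+V$. By \eqref{DV}, $\Lambda=\mc J^*(V)$. Hence the whole sequence $\Lambda_N$ converges to $\mc J^*(V)$, and Lemma \ref{lem:dual} applies.
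\end{proof}

\section{Condition (SF) for the Zero-Range Process}\label{sec:SF}

For $|A|\ge2$, let $\sigma_A$ be the hitting time of $\partial\Xi_A$, and let $\phi_A(\xi)=\prod_{x\in A}\xi_x^{1/|A|}$. That $\sigma_A$ has finite mean is known from \cite{BJL}. We need a bound that vanishes on the boundary.

\begin{lemma}\label{lem:exit}
For $\xi\in\Xi_A$, $\bb E_\xi[\sigma_A]\le C\phi_A(\xi)$.
\end{lemma}

\begin{proof}
We may assume that $\xi\in\mathring\Xi_A$. Put $p=1/|A|$ and $q_x=1/\xi_x$, and let $\Sigma=\frac12\sum_{x,y\in A}r^A(x,y)(q_x-q_y)^2$. By \eqref{unif} for $r^A$, the first-order part of $\mf L^A\phi_A$ is
\[
\alpha p\,\phi_A\sum_{x,y}r^A(x,y)\,q_x(q_y-q_x)=-\alpha p\,\phi_A\Sigma .
\]
The second-order part is
\[
\frac{\phi_A}2\sum_{x,y}r^A(x,y)\big[p^2(q_x-q_y)^2-p(q_x^2+q_y^2)\big]=p^2\phi_A\Sigma-p\,\phi_A\sum_{x,y}r^A(x,y)\,q_x^2 .
\]
Since $p<\alpha$ and $\phi_A\ge\min_{x\in A}\xi_x$, we get $\mf L^A\phi_A\le-c\,\phi_A\max_xq_x^2\le-c$ on $\mathring\Xi_A$.

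On $\{\min_{x\in A}\xi_x\ge\epsilon\}$, the function $\phi_A$ agrees with a smooth function compactly supported in $\mathring\Xi_A$. Let $\tau_\epsilon$ be the exit time of this set. Theorem \ref{thm:BJL}(2) and optional stopping give $c\,\bb E_\xi[t\wedge\tau_\epsilon]\le\phi_A(\xi)$. Let $t\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:SF}
The diffusion of Theorem \ref{thm:BJL} is strong Feller.
\end{proposition}

\begin{proof}
We show by induction on $|A|$ that the restriction of $P_tf$ to $\Xi_A$ is continuous, for all $t>0$ and all Borel $f$ with $|f|\le1$. This is trivial for $|A|=1$, so let $|A|\ge2$.

\emph{Boundary points.} The set $\partial\Xi_A$ is a finite union of smaller closed faces. By induction, the restriction of $P_{t/2}f$ to it is continuous. Extend this restriction to a function $v\in C(\Xi)$ with $|v|\le1$. The process cannot leave $\partial\Xi_A$, so for $\xi\in\Xi_A$ the Markov property and Lemma \ref{lem:exit} give
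\[
|P_tf(\xi)-P_{t/2}v(\xi)|\le2\,\bb P_\xi[\sigma_A>t/2]\le C\,t^{-1}\phi_A(\xi).
\]
The function $P_{t/2}v$ is continuous, and $\phi_A$ is continuous and vanishes on $\partial\Xi_A$. Hence the restriction of $P_tf$ to $\Xi_A$ is continuous at each point of $\partial\Xi_A$.

\emph{Interior points.} Let $B$ be an open ball in the affine hull of $\Xi_A$ whose closure lies in $\mathring\Xi_A$. The second-order part of $\mf L^A$ has constant coefficients, and it is nondegenerate on this affine space because $r^A$ is irreducible. Keep it, and replace the drift by a smooth compactly supported one that is unchanged on $B$. The resulting diffusion, with laws $\bb Q_\xi$ and semigroup $(Q_s)$, is uniformly elliptic with bounded smooth coefficients. It is therefore strong Feller \cite[Section 7.2]{SV}.

By Theorem \ref{thm:BJL}(2) and uniqueness for the stopped martingale problem \cite[Theorem 4.6.1]{EK}, the laws $\bb P_\xi$ and $\bb Q_\xi$ agree up to the exit time $\tau_B$ of $B$. For $0<s<t$, let $v_s$ equal $P_{t-s}f$ on $\Xi_A$ and $0$ elsewhere. Then
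\[
|P_tf(\xi)-Q_sv_s(\xi)|\le2\,\bb Q_\xi[\tau_B\le s],\qquad\xi\in B.
\]
As $s\to0$, the right side tends to $0$ uniformly on compact subsets of $B$. Each $Q_sv_s$ is continuous, so $P_tf$ is continuous on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Apply Theorem \ref{thm:general} with $X=\Xi$, $X_N=\Xi_N$ and $\ms A_N=N^2\ms L_N$. Condition \textbf{(D0)} follows from Theorem \ref{thm:BJL}(3), and condition \textbf{(SF)} is Proposition \ref{prop:SF}.
\end{proof}

\section{Proof of Proposition \ref{prop:other} and Theorem \ref{thm:main}}\label{sec:other}

\begin{lemma}\label{lem:zero}
We have $\{\mc K=0\}=\{\mc J<\infty\}=\ms P(S)$ and $\{\mc J=0\}=\{\pi\}$.
\end{lemma}

\begin{proof}
Recall that the zeros of a rate function are the invariant measures. By Lemma \ref{lem:exit} and the strong Markov property, the diffusion almost surely reaches a vertex, and it stays there. So its invariant measures form the set $\ms P(S)$. The chain $\bb L$ is irreducible and symmetric, so its only invariant probability is $\pi$. Finally, $-\bb Lu/u$ is bounded above by the largest holding rate of $\bb L$, so $\mc J$ is finite on $\ms P(S)$.
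\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:other}]
(1) Fix $V\in C(\Xi)$, and let $\Lambda_N$ be the principal eigenvalue of $\theta_N\ms L_N+V$ on $\Xi_N$. By Lemma \ref{lem:dual} it suffices to show that $\Lambda_N\to\max V$. We know that $\Lambda_N\le\max V$.

For the lower bound we use Hopf's barrier. Let $B\subset\mathring\Xi_S$ be a closed ball in the affine hull of $\Xi$, with center $z$ and radius $\delta$. Put $v(\xi)=e^{-k|\xi-z|^2}-e^{-k\delta^2}$. Uniformly on $B$, as $k\to\infty$,
\[
\mf Lv(\xi)=e^{-k|\xi-z|^2}\big[4k^2\mc E(\xi-z,\xi-z)+O(k)\big].
\]
The coordinates of $\xi-z$ sum to zero, so by \eqref{sector} we can fix $k$ such that $\mf Lv>0$ on $\partial B$. Since $v>0$ inside $B$, there is then $M>0$ with $\mf Lv+Mv>0$ on all of $B$.

On $B\cap\Xi_N$ we have $g(N\xi_x)=1+\alpha/(N\xi_x)+O(N^{-2})$. By Taylor's formula, $N^2\ms L_Nv=\mf Lv+O(1/N)$ there; the term of order $N$ vanishes by \eqref{unif}. For large $N$ it follows that $N^2\ms L_Nv^+\ge-Mv^+$ on all of $\Xi_N$, because $\ms L_Nv^+\ge\ms L_Nv$ on $B$ and $\ms L_Nv^+\ge0$ off $B$. Applying \eqref{CW} to $v^+$,
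\[
\Lambda_N\ge\min_BV-M\theta_N/N^2 .
\]
Let $N\to\infty$, and then take the supremum over $B$. This gives $\liminf\Lambda_N\ge\max V$.

(2) Let $\mu\notin\ms P(S)$ and $\mu_N\to\mu$. Then $\liminf N^2\mc I_N(\mu_N)\ge\mc K(\mu)>0$ by Theorem \ref{thm:diff} and Lemma \ref{lem:zero}, so $\theta_N\mc I_N(\mu_N)\to\infty$. If $\mu\in\ms P(S)$, then $\mc J(\mu)<\infty$, and a recovery sequence from Theorem \ref{thm:meta} satisfies $\theta_N\mc I_N(\mu_N)\to0$.

(3) Let $\mu\ne\pi$ and $\mu_N\to\mu$. Then $\liminf N^{1+\alpha}\mc I_N(\mu_N)\ge\mc J(\mu)>0$, so $\theta_N\mc I_N(\mu_N)\to\infty$. For $\mu=\pi$, take the normalized measures $m_N$. They are invariant, so $\mc I_N$ vanishes on them, and they converge to $\pi$ by \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Definition \ref{def:exp}, condition (a) is Proposition \ref{prop:other}(1), and condition (b) consists of Theorems \ref{thm:meta} and \ref{thm:diff}. Conditions (c) and (d) follow from Lemma \ref{lem:zero}, since $\ms P(\Xi)\supsetneq\ms P(S)\supsetneq\{\pi\}$.
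\end{proof}

\end{document}
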